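\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cAk}{{\mathcal A}_{k}}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bc}{{\mathbf c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Universal\\ Sampling Rate Distortion Theorem}
\author{Claude}
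\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boda and Narayan determined the least rate needed to describe a memoryless
multiple source within a given distortion when only $k$ of its components can
be sampled at a time and its distribution is an unknown member of a finite
family. We give one short, self-contained proof of their formulas for
fixed-set, independent and memoryless random sampling, in the Bayesian and
nonBayesian settings alike. The optimality of deterministic samplers and the
bound on the time-sharing alphabet are included. The proof takes the sampling
rule itself as the time-sharing variable and runs a likelihood encoder on a
union of codebooks. One application of Jensen's inequality then accounts for
both learning and compression. No training phase, concatenation of codes or
Lagrangian duality is needed, and no coding theorem is assumed.
\end{abstract}

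\section{Introduction}

Consider a memoryless source with $m$ components, of which a sampler passes
only $k$ to an encoder at each time. A decoder, told which components were
sampled, must reproduce a designated part of the source from the encoder's
message. The source distribution is one of finitely many candidates, and none
of the three devices is told which. How small can the rate of the message be
for a prescribed distortion? Boda and Narayan \cite{BN} answered this question
with single-letter formulas for the {\it universal sampling rate distortion
function} (USRDf). Their main theorem treats samplers that may look at the
current source symbol, and two companion theorems treat samplers that may not.
The purpose of this paper is to prove all three by a simpler argument.

For a known distribution, the problem was formulated and solved in
\cite{BN17}, building on remote source coding \cite{DT,Berger}. The
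dissertation \cite{BodaThesis} covers both known and unknown distributions,
and Gaussian sources are studied in \cite{BodaGauss}. In universal lossy
coding, pooling the codebooks of several sources is a classical device
\cite{Ziv,NGD}, and minimax coding of noisy sources is treated in \cite{DW}.

The proof in \cite{BN}, of which we know no later simplification, is built in
layers. It imports a fixed-set coding lemma from \cite{BN17} and gives a
separate construction for each sampler. For the strongest sampler, a training
phase first signals source symbols through the choice of sampled sets, and a
maximum likelihood estimate is formed. Time is then partitioned according to
a typical sampling sequence, and fixed-set codes are concatenated over sampled
sets and again over a time-sharing variable. This construction relies on the
optimality of deterministic samplers, which is obtained from Tops\o e's
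identity, a convexity lemma and Lagrangian duality. The converse uses a further
lemma on Markov chains. The nonBayesian results are obtained by indicating
changes to the Bayesian proofs.

Our proof replaces these layers by two steps. First, a random sampler is a
random choice of a deterministic rule, and we let that rule be the time-sharing
variable. The three samplers become three sets of rules, and the duality
argument becomes a line of chain rules. Second, we give every permitted rule a
small positive probability and let the encoder choose, in one draw, among the
codewords of all candidate sources. The resulting bound \eqref{eq:key} has one
error term for compression and one for learning, and both vanish by the law of
large numbers. It controls the distortion under every candidate at once, so the
Bayesian and nonBayesian settings need no separate treatment.

The tools are known ones. Writing a channel as a random function is the
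functional representation lemma \cite[Appendix B]{EK}, and using functions as
letters goes back to Shannon \cite{Shannon}. The likelihood encoder is
developed by Song, Cuff and Poor \cite{SCP}, and the analysis of such encoders
by Jensen's inequality is due to Yassaee, Aref and Gohari \cite{YAG}. Wang and
G\"und\"uz \cite{WG} also sample a label instead of estimating it, letter by
letter for a known mixture source. From \cite{BN} we keep the notion of
ambiguity atoms, the observation that the sampled set can reveal the source
symbol, the use of a predetermined sampling schedule, and the standard entropy
chain and Carath\'eodory count in the converse. Our contribution is the
arrangement of these ideas into a single short proof. Apart from basic facts
about probability and information measures, it quotes only Carath\'eodory's
theorem, and that only for the alphabet bound.

Section \ref{s:prelim} recalls the model, and Section \ref{s:results} states
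the results. Section \ref{s:proofs} proves achievability and then the converse,
each once for all samplers, and reads off the formulas of \cite{BN}.

\section{Preliminaries}\label{s:prelim}

The model is that of \cite{BN}. Let $\cM=\{1,\ldots,m\}$, let $1\le k\le m$,
and let $\cAk$ be the family of $k$-element subsets of $\cM$. A source symbol
$x$ lies in a product $\cX$ of $m$ finite alphabets, and $x_A$ is its
restriction to $A\subseteq\cM$. We are given a finite set $\Theta$ and
probability mass functions (pmfs) $P_\tau$, $\tau\in\Theta$, of full support on
$\cX$. Under $\tau$, the source symbols $X_1,X_2,\ldots$ are i.i.d.\ with pmf
$P_\tau$, and probabilities and expectations are written $\Prob_\tau$ and
$\E_\tau$. Logarithms are binary, and $I(\cdot\wedge\cdot)$ is mutual
information.

The components in a set $B\subseteq\cM$ are to be reproduced in a finite
alphabet $\cY$, with distortion $d(x_B,y)\in[0,\infty)$. We abbreviate this to
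$d(x,y)$ and put $d(x^n,y^n)=\frac1n\sum_t d(x_t,y_t)$. A vector
$D=(D_\tau)_{\tau\in\Theta}$ of expected distortions is scored by
\[
\Phi(D)=\sum_{\tau}\mu(\tau)D_\tau\quad\text{(Bayesian setting)}
\qquad\text{or}\qquad
\Phi(D)=\max_{\tau}D_\tau\quad\text{(nonBayesian setting)},
\]
where $\mu$ is a known prior of full support on $\Theta$.

\begin{definition}
A {\it sampler} of length $n$ is given by kernels $K_1,\ldots,K_n$ from $\cX$
to $\cAk$ that do not depend on $\tau$. It draws sets $S^n$ with conditional
pmf $\prod_t K_t(s_t|x_t)$ and outputs $(S^n,X_S^n)$, where
$X_S^n=(X_{S_1},\ldots,X_{S_n})$ and $X_{S_t}$ is the restriction of $X_t$ to
$S_t$. With arbitrary kernels it is a {\it memoryless random sampler}
($k$-MRS). If the kernels do not depend on $x$, it is an {\it independent
random sampler} ($k$-IRS). If $S_t=A$ for all $t$, with $A$ given, it is a
{\it fixed-set sampler} ($k$-FS).
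\end{definition}

\begin{definition}
A {\it code} of length $n$ and rate $\frac1n\log J$ consists of a sampler, an
encoding map $f$ with values in $\{1,\ldots,J\}$, and a decoding map $\varphi$
with values in $\cY^n$. Its reproduction is
$\widehat Y^n=\varphi(S^n,f(S^n,X_S^n))$, and its {\it distortion vector} is
$(\E_\tau[d(X^n,\widehat Y^n)])_{\tau\in\Theta}$.
\end{definition}

\begin{definition}
Fix a class of samplers. A rate $R\geq0$ is {\it achievable} at level $\Delta$
if, for each $\ep>0$ and all large $n$, some code of length $n$ with a sampler
in the class has rate below $R+\ep$ and a distortion vector $D$ with
$\Phi(D)\le\Delta+\ep$. The USRDf at $\Delta$ is the infimum of these rates.
\end{definition}

An infimum or minimum over the empty set is $+\infty$.

\section{Main Results}\label{s:results}

We first state one formula that covers all the samplers (Theorem
\ref{th:main}), and then the results of \cite{BN} in their original form
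(Theorem \ref{th:BN}).

A {\it rule} is a map $w:\cX\to\cAk$. Fix a nonempty set $\cW$ of rules, and
call a kernel $K$ {\it admissible} if
\begin{equation}\label{eq:mix}
K(s|x)=\sum_{w\in\cW}q(w)\,\one(w(x)=s)
\end{equation}
for some pmf $q$ on $\cW$. Let $R_\cW(\Delta)$ be the USRDf for samplers with
admissible kernels. Call $\tau$ and $\sigma$ equivalent if, for every
$w\in\cW$, the pair $(w(X),X_{w(X)})$ has the same pmf under $P_\tau$ and
$P_\sigma$. The equivalence classes are the {\it atoms}. We write $\Gamma$ for
the set of atoms and $[\tau]$ for the atom of $\tau$. Averaging over $q$ shows
that
\begin{equation}\label{eq:atom}
\text{for any admissible kernel, the pmf of $(S,X_S)$ depends on $\tau$ only
through $[\tau]$.}
\end{equation}
The three samplers correspond to the following sets of rules.
\begin{itemize}
\item For a $k$-FS, $\cW$ contains only the constant rule $A$. The atoms form
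the partition $\Theta_1$ of $\Theta$ according to the pmf of $X_A$.
\item For a $k$-IRS, $\cW$ is the set of constant rules. The atoms form the
partition $\Theta_2$ of $\Theta$ according to the list of pmfs of $X_A$,
$A\in\cAk$.
\item For a $k$-MRS, $\cW$ is the set of all rules. Every kernel is admissible,
with $q(w)=\prod_x K(w(x)|x)$. Moreover, $\tau$ and $\sigma$ are equivalent
exactly when $P_\tau=P_\sigma$. This is clear if $k=m$. If $k<m$, take
$A\ne A'$ in $\cAk$; the rule equal to $A$ at $x$ and to $A'$ elsewhere selects
$A$ with probability $P_\tau(x)$.
\end{itemize}

\begin{definition}
A {\it design} consists of a pmf $P_U$ on a finite set $\cU$, admissible
kernels $K_u$, $u\in\cU$, and a test channel $V_a(y|u,s,x_s)$ for each atom
$a$. Under $\tau$ it gives $(U,X,S,Y)$ the pmf
\[
P_U(u)\,P_\tau(x)\,K_u(s|x)\,V_{[\tau]}(y|u,s,x_s),
\]
with respect to which we set
\[
I_\tau=I(X_S\wedge Y|S,U),\qquad D_\tau=\E_\tau[d(X,Y)].
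\]
The design is {\it canonical} if $\cU=\cW$ and $K_w(s|x)=\one(w(x)=s)$, that
is, if $U$ is a random rule and $S=U(X)$.
\end{definition}

Canonical designs form a finite product of simplices, on which $I_\tau$ and
$D_\tau$ are continuous. For fixed test channels, $I_\tau$ and $D_\tau$ are
linear in $P_U$.

\begin{theorem}\label{th:main}
For every $\cW$ and every $\Delta\ge0$, in both settings,
\begin{equation}\label{eq:main}
R_\cW(\Delta)=\min_{\text{\rm designs}:\ \Phi(D)\le\Delta}\ \
\max_{\tau\in\Theta}\ I_\tau .
\end{equation}
When this value is finite, the minimum is attained by a canonical design in
which $U$ takes at most $2|\Theta|+1$ values, and the rate is achievable with
samplers of the form $S_t=w_t(X_t)$, where $w_1,\ldots,w_n\in\cW$ are fixed in
advance.
\end{theorem}

To state the formulas of \cite{BN}, write $\pi=(P_U,\{K_u\})$ for the sampling
part of a design. By \eqref{eq:atom}, $I_\tau$ has a common value $I_a$ for all
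$\tau$ in an atom $a$. Put $\mu(a)=\sum_{\tau\in a}\mu(\tau)$ and
\begin{align*}
\rho^{\cB}(\delta,\pi,a)&=\min_{V_a}\Big\{I_a:\
 \sum_{\tau\in a}\frac{\mu(\tau)}{\mu(a)}D_\tau\le\delta\Big\},\\
\rho^{n\cB}(\delta,\pi,a)&=\min_{V_a}\Big\{I_a:\
 D_\tau\le\delta\ \text{ for all }\tau\in a\Big\}.
\end{align*}

\begin{theorem}[{Boda and Narayan \cite[Theorems 1--3, Corollary and
Proposition 4]{BN}}]\label{th:BN}
For every $\Delta\geq0$, the Bayesian and nonBayesian USRDfs are, respectively,
\begin{equation}\label{eq:BN}
\min_{\substack{\pi,\ \{\Delta_a\}\\ \sum_a\mu(a)\Delta_a\le\Delta}}\
\max_a\ \rho^{\cB}(\Delta_a,\pi,a)
\qquad\text{and}\qquad
\min_\pi\ \max_a\ \rho^{n\cB}(\Delta,\pi,a),
\end{equation}
with the following ranges for $a$ and $\pi$.
\begin{itemize}
\item[(i)] For a $k$-FS, $a$ ranges over $\Theta_1$, $U$ is absent and $S=A$,
so that $I_a=I(X_A\wedge Y)$.
\item[(ii)] For a $k$-IRS, $a$ ranges over $\Theta_2$, $U$ is absent and $\pi$
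is the pmf of a set $S$ independent of $X$, so that $I_a=I(X_S\wedge Y|S)$.
The USRDfs are the same if the decoder is not given $S^n$.
\item[(iii)] For a $k$-MRS, $a$ ranges over the singletons of $\Theta$, and
$\pi=(P_U,P_{S|XU})$ is arbitrary. The minima are the same if one requires both
that $|\cU|\le2|\Theta|+1$ and that $S$ be a function of $(X,U)$.
\end{itemize}
\end{theorem}

\noindent{\it Remarks}: (i) In \cite{BN} the formulas are stated on intervals
$[\Delta_{\min},\Delta_{\max}]$. Our proof needs no restriction on $\Delta$.
The endpoints are discussed in the Appendix.

\noindent(ii) For a $k$-FS and a $k$-IRS, the Bayesian constraint is written in
\cite{BN} with the modified distortion
$\E[d(X,y)\,|\,X_A=x_A,\theta\in a]$, where $\theta\sim\mu$. This is the same
constraint, because $Y$ is conditionally independent of $X$ given $(S,X_S)$ and
$\theta\in a$.

\begin{example}\label{ex:explore}
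An optimal design need not use the rules that identify the atom. Let $m=2$,
$k=1$, $B=\cM$, and let $d$ count the components in error. The components are
independent bits. The first is fair, and the second has mean $0.1$ or $0.9$
according to $\tau$, with $\mu$ uniform. For a $k$-IRS, sampling the first bit
costs distortion at least $0.1$, and sampling the second costs at least $0.5$.
At $\Delta=0.1$ a design must therefore always sample the first bit and
reproduce it exactly, and the USRDf is $1$. Yet a code that never samples the
second bit cannot learn $\tau$ and has $\Phi(D)\ge0.5$. This is why the proof
below begins by perturbing $P_U$. \qed
\end{example}

\section{Proofs}\label{s:proofs}

Let $r(\Delta)$ be the right side of \eqref{eq:main} with the minimum
restricted to canonical designs. By compactness, this minimum is attained
whenever it is finite.

\subsection{Achievability proof}

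We show that $R_\cW(\Delta)\le r(\Delta)$. Fix a canonical design and $\ep>0$,
and put $R=\max_\tau I_\tau$. It suffices to find, for all large $n$, a code
with rate at most $R+2\ep$ and expected distortion at most $D_\tau+2\ep$ under
every $\tau$. Mixing $P_U$ with a small amount of the uniform pmf changes
$I_\tau$ and $D_\tau$ arbitrarily little, so we may assume that $P_U(w)>0$ for
all $w\in\cW$. Then {\it different atoms give different pmfs of $(U,S,X_S)$}.
These pmfs have a common support because each $P_\tau$ has full support.
Values outside it are ignored below.

Let $(U_t,X_t,S_t,Y_t)$, $t=1,\ldots,n$, be i.i.d.\ according to the design,
and write
\[
\bX=X^n,\qquad \bY=Y^n,\qquad \bC=(U^n,S^n),\qquad \bZ=(\bC,X_S^n).
\]
By \eqref{eq:atom}, the pmf of $(\bZ,\bY)$ is the same for all $\tau$ in an
atom $a$. Denote it, and its marginals and conditionals, by $Q_a$. We first
build a random code in which the schedule $U^n$ is known to everyone, so that
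the encoder sees $\bZ$ and the decoder sees $\bC$.

\medskip
\noindent{\it The code.}
Let $L=\lceil 2^{n(R+\ep)}\rceil$. For every $\bc$ and every index
$(a,j)\in\Gamma\times\{1,\ldots,L\}$, draw a codeword $\by_\bc(a,j)\in\cY^n$
with pmf $Q_a(\by|\bc)$, independently of one another and of $(U^n,\bX)$. On
seeing $\bz$, which includes $\bc$, the encoder selects $(a,j)$ with
probability proportional to the weight $\ell_a(\by_\bc(a,j))$, where
\[
\ell_a(\by)=\frac{Q_a(\bz,\by)}{Q_a(\by|\bc)} .
\]
If all weights vanish, it selects a fixed index. The decoder outputs
$\widehat\bY=\by_\bc(a,j)$.

\medskip
\noindent{\it The estimate.}
Fix $a,\bz,\by$ with $Q_a(\bz,\by)>0$. For each $j$, the probability that
codeword $(a,j)$ equals $\by$ and is selected is
\[
Q_a(\by|\bc)\ \E\Big[\frac{\ell_a(\by)}{\ell_a(\by)+T}\Big],
\]
where $T$ is the total weight of the other codewords for $\bc$. A codeword of
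atom $b$ has mean weight $\sum_{\by'}Q_b(\bz,\by')=Q_b(\bz)$, so
$\E[T]\le L\sum_bQ_b(\bz)$. Apply Jensen's inequality and add these $L$
disjoint events to get
\begin{equation}\label{eq:key}
\Prob(\widehat\bY=\by\,|\,\bZ=\bz)\ \ge\
\frac{L\,Q_a(\bz,\by)}{\ell_a(\by)+L\sum_bQ_b(\bz)}
\ =\ \frac{Q_a(\by|\bz)}{1+\eta_a(\bz,\by)},
\end{equation}
where
\[
\eta_a(\bz,\by)=
\underbrace{\frac1L\,\frac{Q_a(\by|\bz)}{Q_a(\by|\bc)}}_{\text{compression}}
\ +\
\underbrace{\sum_{b\ne a}\frac{Q_b(\bz)}{Q_a(\bz)}}_{\text{learning}} .
\]

Now fix $\tau$ and take $a=[\tau]$. By the law of large numbers, in
$\Prob_\tau$-probability,
\[
\frac1n\log\frac{Q_a(\bY|\bZ)}{Q_a(\bY|\bC)}\to I_\tau\le R,\qquad
\frac1n\log\frac{Q_b(\bZ)}{Q_a(\bZ)}\to-\gamma_{ab},\qquad
d(\bX,\bY)\to D_\tau .
\]
Here $\gamma_{ab}$ is the Kullback--Leibler divergence between the pmfs of
$(U,S,X_S)$ under $a$ and $b$, which is positive for $b\neq a$. Hence
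$\eta_a(\bZ,\bY)\to0$ in probability. Each of $\bY$ and $\widehat\bY$ is
conditionally independent of $\bX$ given $\bZ$, so \eqref{eq:key} and bounded
convergence give
\begin{equation}\label{eq:success}
\Prob_\tau\big(d(\bX,\widehat\bY)\le D_\tau+\ep\big)\ \ge\
\E_\tau\bigg[\frac{\one\big(d(\bX,\bY)\le D_\tau+\ep\big)}
{1+\eta_a(\bZ,\bY)}\bigg]\ \longrightarrow\ 1 .
\end{equation}

\medskip
\noindent{\it Fixing the randomness.}
Let $\omega$ consist of $U^n$, the codewords, and an independent uniform random
variable with which the encoder makes its selection. Then $\omega$ is
independent of $\bX$, and its law does not depend on $\tau$. By
\eqref{eq:success}, the mean over $\omega$ of
\[
\sum_{\tau\in\Theta}
\Prob_\tau\big(d(\bX,\widehat\bY)>D_\tau+\ep\ \big|\ \omega\big)
\]
tends to $0$. For each $n$, fix an $\omega$ at which this sum is at most its
mean. The encoder and decoder are now deterministic, and the sampler is
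$S_t=w_t(X_t)$ for fixed rules $w_t\in\cW$. The rate is
$\frac1n\log(|\Gamma|L)=R+\ep+o(1)$. Since $d$ is bounded, the expected
distortion under every $\tau$ is at most $D_\tau+\ep+o(1)$. \qed

\subsection{Converse proof}

The following lemma turns any design into a canonical one. It then remains only
to extract a design from a code.

\begin{lemma}\label{l:canonical}
For every design there is a canonical design that has, for all $\tau$, the same
$D_\tau$ and no larger $I_\tau$.
\end{lemma}

\noindent{\bf Proof}:
Represent each $K_u$ as in \eqref{eq:mix} by a pmf $q_u$. Draw $(U,W)$ with pmf
$P_U(u)q_u(w)$, independently of $X$. Put $S=W(X)$, and draw $Y$ from
$V_{[\tau]}(\cdot|U,S,X_S)$. Then $(U,X,S,Y)$ follows the given design. Given
$W$, the variable $U$ is independent of $(X,S)$, with a pmf that does not
involve $\tau$. Hence $(W,X,S,Y)$ follows the canonical design with pmf $P_W$
and test channels
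\[
V'_a(y|w,s,x_s)=\sum_uP_{U|W}(u|w)\,V_a(y|u,s,x_s),
\]
chosen arbitrarily where $P_W(w)=0$. The distortions are unchanged, and under
every $\tau$,
\begin{align*}
I(X_S\wedge Y|S,W)&\le I(X_S\wedge Y,U|S,W)=I(X_S\wedge Y|S,U,W)\\
&\le I(X_S,W\wedge Y|S,U)=I(X_S\wedge Y|S,U).
\end{align*}
The two equalities use $I(X_S\wedge U|S,W)=0$ and $I(W\wedge Y|U,S,X_S)=0$,
respectively. \qed

\medskip
\noindent{\bf Converse}:
Take a code with admissible kernels $K_1,\ldots,K_n$ and $J$ messages. Put
$O_t=(S_t,X_{S_t})$, and write its $t$th reproduction symbol as
$\widehat Y_t=g_t(O_1,\ldots,O_n)$. Define a design with $U$ uniform on
$\{1,\ldots,n\}$, with the kernels of the code, and with
\[
V_{[\tau]}(y|t,o)=
\Prob_\tau\big(g_t(O_1,\ldots,O_{t-1},o,O_{t+1},\ldots,O_n)=y\big).
\]
The right side depends on $\tau$ only through $[\tau]$, by \eqref{eq:atom} and
the independence of the $O_i$. Since $(O_i)_{i\ne t}$ is independent of
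$(X_t,S_t)$, the design conditioned on $U=t$ reproduces the pmf of
$(X_t,S_t,\widehat Y_t)$. Thus $(D_\tau)$ is the distortion vector of the code.
Moreover, under every $\tau$,
\begin{align*}
\log J\ \ge\ H(\widehat Y^n|S^n)\ &\ge\ I(O^n\wedge\widehat Y^n|S^n)
=\sum_{t=1}^n\big[H(O_t|S_t)-H(O_t|O^{t-1},S^n,\widehat Y^n)\big]\\
&\ge\ \sum_{t=1}^nI(X_{S_t}\wedge\widehat Y_t|S_t)\ =\ nI_\tau .
\end{align*}
So if $R$ is achievable at level $\Delta$, Lemma \ref{l:canonical} gives, for
every $\ep>0$, a canonical design with $\max_\tau I_\tau\le R+\ep$ and
$\Phi(D)\le\Delta+\ep$. A limit point of these designs as $\ep\to0$ shows that
$r(\Delta)\le R$.

Hence $R_\cW(\Delta)=r(\Delta)$, and by Lemma \ref{l:canonical} this is also
the minimum over all designs. Finally, fix the test channels of an optimal
canonical design. The vector
$(I_\tau,D_\tau)_{\tau\in\Theta}\in\mathbb R^{2|\Theta|}$ is the $P_U$-average
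of its values for the individual rules. By Carath\'eodory's theorem, a point in
the convex hull of a subset of $\mathbb R^N$ is a convex combination of at most
$N+1$ points of that subset. So the same vector arises from a $P_U$ supported
on at most $2|\Theta|+1$ rules. This completes the proof of Theorem
\ref{th:main}. \qed

\subsection{Proof of Theorem \ref{th:BN}}

For fixed $\pi$, the channel $V_a$ affects only $I_a$ and the $D_\tau$ with
$\tau\in a$. The nonBayesian constraint is a separate constraint on each atom.
The Bayesian constraint holds exactly when there are numbers $\Delta_a$ with
$\sum_a\mu(a)\Delta_a\le\Delta$ and
$\sum_{\tau\in a}\mu(\tau)D_\tau\le\mu(a)\Delta_a$ for every $a$. Minimizing
over each $V_a$ separately therefore turns \eqref{eq:main} into \eqref{eq:BN},
whether we use all designs or only canonical ones.

For (i) and (ii), use canonical designs. For a $k$-FS, $U$ is constant. For a
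$k$-IRS, $U$ is a constant rule and can be identified with $S$. In the latter
case the codes of Theorem \ref{th:main} have a nonrandom $S^n$, so the decoder
need not be told it.

For (iii), all kernels are admissible, and the last assertion comes from the
optimal canonical design in Theorem \ref{th:main}. The atoms are singletons if
the $P_\tau$ are distinct. If some of them coincide, allowing them separate
test channels does not lower the minimum: give all of them the channel with the
least distortion among theirs, which increases neither $\Phi(D)$ nor
$\max_\tau I_\tau$. \qed

\section{Discussion}

In this proof the class of samplers matters only through the set $\cW$, which
determines both the atoms that can be told apart and the rules among which one
can time-share. Theorem \ref{th:main} therefore also covers intermediate
classes, such as samplers that may inspect only some designated components
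before choosing $S_t$.

The finiteness of $\Theta$ is used in the cost $\frac1n\log|\Gamma|$ of pooling
the codebooks, in the sums over $b$ and $\tau$ in the achievability proof, and
in the alphabet bound. The decoder's knowledge of $S^n$ is used to select the
codebook. We do not address the questions raised in \cite{BN} about infinite
families and about a $k$-MRS whose decoder is not given $S^n$.

\appendix[The range of distortion levels]

The facts below are not used in the proofs. They recover from Theorem
\ref{th:main} the endpoints and the regularity properties recorded in
\cite{BN}.

By Theorem \ref{th:main}, $R_\cW(\Delta)$ is finite exactly when some canonical
design has $\Phi(D)\le\Delta$. It is zero exactly when this can be done with
test channels that ignore $x_s$. In the Bayesian setting $\Phi(D)$ is linear in
$P_U$, so in either case it is minimized by a single rule followed by a Bayes
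decision. With $\theta\sim\mu$ and $S=w(X)$, the two thresholds are thus
\[
\Delta_{\min}=\min_{w\in\cW}\E\Big[\min_{y}
 \E\big[d(X,y)\,\big|\,S,X_S,[\theta]\big]\Big],\qquad
\Delta_{\max}=\min_{w\in\cW}\E\Big[\min_{y}
 \E\big[d(X,y)\,\big|\,S,[\theta]\big]\Big].
\]
By Lemma \ref{l:canonical}, minimizing over admissible kernels instead of rules
gives the same values. These are the Bayesian endpoints in \cite{BN}.

In the nonBayesian setting the thresholds are the minima of $\max_\tau D_\tau$
over the same two sets of designs. The minimizers in the expressions of
\cite{BN} for $\Delta_{\min}$ form a design with
$\max_\tau D_\tau\le\Delta_{\min}$. Those for $\Delta_{\max}$ form a design
with $\max_\tau D_\tau\le\Delta_{\max}$ and all $I_\tau=0$. So the USRDf is
finite on each interval given there and vanishes at its right end.

The function $R_\cW$ is nonincreasing by definition. Mixing two designs on
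disjoint alphabets $\cU$ averages every $I_\tau$ and $D_\tau$, so $R_\cW$ is
convex. Compactness of the canonical designs makes it lower semicontinuous. It
is therefore continuous on the closed half-line where it is finite.

\end{document}
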